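# A short proof of the Ha–Ponge theorem on Laplace–Beltrami operators on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ha and Ponge showed that the Laplace–Beltrami operator of any Hermitian metric and density on a noncommutative torus satisfies elliptic regularity and is selfadjoint, with discrete spectrum and smooth eigenvectors. Their proof rests on Connes' pseudodifferential calculus. We prove the full result from one elementary estimate and textbook Hilbert space theory. Conjugation by the Fourier weight $(1+\varepsilon|k|)^s$ shifts the Sobolev scale by $s$ for every $\varepsilon>0$, but changes the operator arbitrarily little as $\varepsilon\to0$. Invertibility on the energy space therefore gives invertibility at every real Sobolev order.

## 1. Setting and statement

### The torus

Let $\theta$ be a real antisymmetric $n\times n$ matrix, $n\ge2$. The noncommutative torus $A$ is the C\*-algebra generated by unitaries $U_1,\dots,U_n$ subject to $U_lU_j=e^{2\pi \mathrm i\theta_{jl}}U_jU_l$. For $k\in\mathbb Z^n$ put $U^k=U_1^{k_1}\cdots U_n^{k_n}$. Then $U^mU^k$ equals $U^{m+k}$ times a scalar of modulus one. The standard faithful trace $\tau$ satisfies $\tau(1)=1$ and $\tau(U^k)=0$ for $k\ne0$.

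For $s\in\mathbb R$, the Sobolev space $H^s$ consists of the formal series $u=\sum u_kU^k$ with
$$\|u\|_s^2=\sum_k(1+|k|^2)^s|u_k|^2<\infty .$$
The algebra $A$ acts faithfully on $H^0$ by left multiplication, and we identify $b\in A$ with $b\cdot1\in H^0$. The smooth algebra and the space of distributions are
$$\mathcal A=\bigcap_sH^s,\qquad \mathcal A'=\bigcup_sH^s .$$
The canonical derivations are given by $\partial_jU^k=\mathrm ik_jU^k$. The following facts are immediate from the definitions.

* Finite sums are dense in each $H^s$, and the inclusion $H^2\subset H^0$ is compact.
* The pairing $\langle u,v\rangle=\sum u_k\overline{v_k}$, which equals $\tau(v^*u)$ on $\mathcal A$, identifies $H^{-s}$ with the antidual of $H^s$.
* Each $\partial_j:H^{s+1}\to H^s$ has norm at most $1$ and is skew-symmetric for this pairing. Moreover $\|u\|_1^2=\|u\|_0^2+\sum_j\|\partial_ju\|_0^2$.

### The operator

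Let $h\in M_n(\mathcal A)$ and $\nu\in\mathcal A$ be positive and invertible. They are called a *Hermitian metric* and a *density*. Write $h^{-1}=(h^{ij})$ and
$$a^{ij}=\nu^{1/2}h^{ij}\nu^{1/2}.$$
Inverses, square roots, logarithms and exponentials occurring in this section are smooth. This is well known, and Lemma 2 reproves it.

A 1-form is a tuple $\omega=(\omega_1,\dots,\omega_n)\in\mathcal A^n$. Following [HP], define
$$du=(\partial_1u,\dots,\partial_nu),\qquad \delta\omega=\nu^{-1}\sum_{i,j}\partial_i(a^{ij}\omega_j),\qquad \Delta=\Delta_{h,\nu}=-\delta d,$$
$$\langle u,v\rangle_\nu=\langle\nu u,v\rangle,\qquad \langle\omega,\zeta\rangle_{h,\nu}=\sum_{i,j}\langle a^{ij}\omega_j,\zeta_i\rangle .$$
By cyclicity of $\tau$, the last expression equals $\sum\tau\big(\sigma(\zeta_i)^*h^{ij}\sigma(\omega_j)\nu\big)$ with $\sigma(x)=\nu^{1/2}x\nu^{-1/2}$, which is how [HP] introduces it. The completion $H_\nu$ of $\mathcal A$ for $\langle\cdot,\cdot\rangle_\nu$ is $H^0$ with an equivalent inner product.

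A *Riemannian metric* is a Hermitian metric $g$ such that $g$ and $g^{-1}$ have selfadjoint entries. Its density is $\nu(g)=\exp(\frac12\operatorname{Tr}\log g)$, where $\operatorname{Tr}$ is the sum of the diagonal entries. One sets $\Delta_g=\Delta_{g,\nu(g)}$.

**Theorem (Ha–Ponge).** *For all $\theta$, $h$ and $\nu$ as above, the following hold.*

**(a) Ellipticity.** *The operator $-\delta$ is the formal adjoint of $d$, so $\langle\Delta u,v\rangle_\nu=\langle du,dv\rangle_{h,\nu}$ for $u,v\in\mathcal A$. The operator $\Delta$ is a second order differential operator. Its principal symbol $\nu^{-1/2}\big(\sum h^{ij}\xi_i\xi_j\big)\nu^{1/2}$ is invertible in $\mathcal A$ for all $\xi\in\mathbb R^n\setminus\{0\}$.*

**(b) Sobolev mapping.** *For every $s\in\mathbb R$, $\Delta$ extends uniquely to a bounded operator $H^{s+2}\to H^s$, and $1+\Delta:H^{s+2}\to H^s$ is an isomorphism.*

**(c) Regularity.** *For $u\in\mathcal A'$, $\lambda\in\mathbb C$ and $s\in\mathbb R$,*
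$$(\Delta-\lambda)u\in H^s\iff u\in H^{s+2},\qquad\quad (\Delta-\lambda)u\in\mathcal A\iff u\in\mathcal A .$$

**(d) Spectrum.** *The operator $\Delta$ with domain $H^2$ is selfadjoint on $H_\nu$. Its spectrum consists of eigenvalues*
$$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty,$$
*listed with multiplicity. Each eigenspace is a finite-dimensional subspace of $\mathcal A$, and $\ker\Delta=\ker d=\mathbb C$. The space $H_\nu$ has an orthonormal basis of eigenvectors.*

**(e) Conformal change.** *Let $g$ be a Riemannian metric and $\nu=\nu(g)$. If $\kappa\in\mathcal A$ is positive, invertible and commutes with the entries of $g$, then for $u\in\mathcal A$,*
$$\Delta_{\kappa^2g}u=\kappa^{-2}\Delta_gu-\nu^{-1}\kappa^{-n}\sum_{i,j}\partial_i(\kappa^{n-2})\,\nu^{1/2}g^{ij}\nu^{1/2}\,\partial_ju .$$
*In particular, $\Delta_{\kappa^2g}=\kappa^{-2}\Delta_g$ when $n=2$.*

This collects the main results of [HP], namely Propositions 9.3, 9.8 and 9.11–9.14, together with Proposition 8.12(1). The isomorphism in (b) and the parameter $\lambda$ in (c) are small additions to the statements made there. The Weyl law, which [HP] quotes from another paper in a closing remark, is not treated here.

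## 2. Previous proofs and what is new

Parts (a) and (e) are direct computations, both here and in [HP]. The substance is in (b)–(d).

**The known proof.** Ha and Ponge take the Sobolev mapping property, elliptic regularity and discreteness of the spectrum from the elliptic theory of Ha, Lee and Ponge [HLP]. They deduce selfadjointness from regularity. The theory in [HLP] is a two-paper development of the pseudodifferential calculus of Connes [C1] and Baaj [B]. It passes through $\mathcal A$-valued oscillatory integrals, asymptotic expansions for products and adjoints, Sobolev boundedness, and a parametrix construction.

The later treatments I know rely on the same foundation. Sukochev and Zanin [SZ] avoid the calculus in their heat expansion, but quote [HP] for selfadjointness on $H^2$. The recent work of Lee and Ponge [LP] builds on [HLP].

**Classical alternatives.** One could also adapt proofs from the ordinary torus.

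* The Gårding inequality method (see [BJS]) shows that commutators with derivatives have lower order. It absorbs them using an interpolation inequality and a large spectral shift.
* Difference quotients gain one derivative at a time. They then need duality and interpolation to reach all real $s$.
* Inverse-closedness theorems for matrices with off-diagonal decay [J, GK] could be applied after reducing to order zero. This moves the work into those theorems.

**What is new.** The contribution is a proof of (b)–(d) that needs none of these steps. The error caused by changing the Sobolev order is made *small in norm*, so we never have to show that it has lower order. The only estimate, Lemma 1, comes from the triangle inequality, and it treats positive, negative and fractional $s$ alike. Beyond basic C\*-algebra facts, we use only

* the Riesz representation theorem,
* the openness of the set of invertible operators, and
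* the spectral theorem for compact operators.

No result of [HP] or [HLP] is used.

**Credit.** The ingredients are classical. Conjugation by a slowly varying weight is the idea of Combes and Thomas [CT], who used exponential weights in position space. Modified Fourier weights are used for Hill's equation by Pöschel [P]. Inequality (2) below is a form of Peetre's inequality.

## 3. The estimate

Fix $s\in\mathbb R$. For $0<\varepsilon\le1$, define a diagonal operator on formal series by
$$W_\varepsilon U^k=(1+\varepsilon|k|)^s\,U^k .$$
It commutes with each $\partial_j$. For each fixed $\varepsilon$ and every $t$, it is an isomorphism $H^{t+s}\to H^t$, because $1+\varepsilon|k|$ is comparable to $(1+|k|^2)^{1/2}$.

**Lemma 1.** *Left multiplication by $b\in\mathcal A$ is bounded on $H^s$, and*
$$\|W_\varepsilon bW_\varepsilon^{-1}-b\|_{H^0\to H^0}\le\sum_m|b_m|\Big((1+\varepsilon|m|)^{|s|}-1\Big)\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{1}$$

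*Proof.* Fix $m$ and put $r=1+\varepsilon|m|$. By the triangle inequality,
$$r^{-1}\le q_k:=\frac{1+\varepsilon|k+m|}{1+\varepsilon|k|}\le r. \tag{2}$$
Hence $|q_k^s-1|\le r^{|s|}-1$. The operator $W_\varepsilon U^mW_\varepsilon^{-1}-U^m$ sends $U^k$ to $(q_k^s-1)U^mU^k$, and the vectors $U^mU^k$, $k\in\mathbb Z^n$, are orthonormal. Its norm on $H^0$ is therefore at most $r^{|s|}-1$.

Taking $\varepsilon=1$ shows that $U^m$ has norm $O((1+|m|)^{|s|})$ on $H^s$. Since the $b_m$ decay rapidly, $b=\sum b_mU^m$ converges absolutely in the operator norm of $H^s$. Summing the bounds over $m$ gives the inequality in (1), and dominated convergence gives the limit. ∎

By density, $(bb')u=b(b'u)$ and $\langle bu,v\rangle=\langle u,b^*v\rangle$ for $u\in\mathcal A'$ and $b,b',v\in\mathcal A$. Thus $b$, like $\partial_j$, acts on $\mathcal A'$ in the usual sense of distributions.

The next lemma is standard (see [C2]) and is already needed to define $\Delta$. We include it because it also follows from (1).

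**Lemma 2.** *If $b\in M_p(\mathcal A)$ and $f$ is holomorphic near the spectrum of $b$ in $M_p(A)$, then $f(b)\in M_p(\mathcal A)$.*

*Proof.* Let $s\ge0$ and let $z$ lie outside the spectrum. By (1), $W_\varepsilon(z-b)W_\varepsilon^{-1}$ is invertible on $(H^0)^p$ for small $\varepsilon$. Equivalently, $z-b$ is invertible on $(H^s)^p$. Thus $(z-b)^{-1}$ restricts to a bounded operator on $(H^s)^p$, which depends continuously on $z$. The Cauchy integral formula shows that $f(b)$ preserves $(H^s)^p$. Applying $f(b)$ to the vectors $(0,\dots,1,\dots,0)$ shows that its entries lie in $H^s$. This holds for all $s\ge 0$. ∎

## 4. Proof of the theorem

The matrix $a=(a^{ij})=\nu^{1/2}h^{-1}\nu^{1/2}$ is positive and invertible, and so is $\nu$. Fix $c>0$ such that
$$a\ge c\ \text{ in }M_n(A),\qquad \nu\ge c\ \text{ in }A. \tag{3}$$

### (a) Ellipticity

Skew-symmetry of $\partial_i$ gives
$$\langle-\delta\omega,v\rangle_\nu=\sum_{i,j}\langle a^{ij}\omega_j,\partial_iv\rangle=\langle\omega,dv\rangle_{h,\nu}.$$
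By the Leibniz rule,
$$\Delta=-\sum_{i,j}\nu^{-1}a^{ij}\partial_i\partial_j-\sum_{i,j}\nu^{-1}\partial_i(a^{ij})\,\partial_j .$$
The principal symbol is $\nu^{-1}\sum a^{ij}\xi_i\xi_j$, as stated. By (3), $\sum a^{ij}\xi_i\xi_j\ge c|\xi|^2$. For $\xi\neq0$ the symbol is therefore invertible in $A$, and hence in $\mathcal A$ by Lemma 2.

### (b) Sobolev mapping

By Lemma 1, $\Delta:H^{t+2}\to H^t$ is bounded for every $t$, and this extension is unique by density. Lemma 1 applied to $\nu$ and $\nu^{-1}$ shows that $\nu$ is an isomorphism of every $H^t$. Define
$$Lu=\nu(1+\Delta)u=\nu u-\sum_{i,j}\partial_i(a^{ij}\partial_ju).$$
It suffices to prove that $L:H^{s+1}\to H^{s-1}$ is an isomorphism for every real $s$.

*The case $s=0$.* For $u,v\in H^1$,
$$\langle Lu,v\rangle=\langle\nu u,v\rangle+\sum_{i,j}\langle a^{ij}\partial_ju,\partial_iv\rangle .$$
This form is bounded and Hermitian, and (3) gives $\langle Lu,u\rangle\ge c\|u\|_1^2$. It is thus an equivalent inner product on $H^1$. By the Riesz representation theorem, $L:H^1\to H^{-1}$ is an isomorphism.

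*Arbitrary $s$.* Put $L_\varepsilon=W_\varepsilon LW_\varepsilon^{-1}$. Since $W_\varepsilon$ commutes with the derivations,
$$L_\varepsilon-L=(W_\varepsilon\nu W_\varepsilon^{-1}-\nu)-\sum_{i,j}\partial_i\circ(W_\varepsilon a^{ij}W_\varepsilon^{-1}-a^{ij})\circ\partial_j .$$
By (1), each operator in parentheses tends to $0$ in norm on $H^0$. Hence $L_\varepsilon\to L$ in the norm of operators $H^1\to H^{-1}$. Isomorphisms form an open set, so $L_\varepsilon:H^1\to H^{-1}$ is an isomorphism for some $\varepsilon>0$. For this $\varepsilon$, the operator $L$ is the composition of three isomorphisms:
$$H^{s+1}\xrightarrow{\ W_\varepsilon\ }H^1\xrightarrow{\ L_\varepsilon\ }H^{-1}\xrightarrow{\ W_\varepsilon^{-1}\ }H^{s-1}.$$

### (c) Regularity

By (b), $1+\Delta$ is a bijection of $\mathcal A'=\bigcup H^t$, and its inverse $G$ maps each $H^t$ onto $H^{t+2}$. Suppose that $(\Delta-\lambda)u\in H^s$, and choose $t$ with $u\in H^t$. Then
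$$u=G\big((\Delta-\lambda)u+(1+\lambda)u\big)\in H^{\min(s,t)+2}.$$
Finitely many repetitions give $u\in H^{s+2}$. The converse follows from (b). Intersecting over $s$ gives the second equivalence.

### (d) Spectrum

On $H_\nu$ the operator $G$ is injective with range $H^2$. It is compact because it maps $H^0$ boundedly into $H^2$. It is positive because, with $u=Gf$,
$$\langle f,Gf\rangle_\nu=\langle Lu,u\rangle\ge0 .$$
The spectral theorem gives an orthonormal basis $(e_\ell)$ of $H_\nu$ with $Ge_\ell=\mu_\ell e_\ell$, where $\mu_0\ge\mu_1\ge\dots>0$ and $\mu_\ell\to0$.

In this basis, $\Delta=G^{-1}-1$ is the diagonal operator with real entries $\lambda_\ell=\mu_\ell^{-1}-1\to\infty$, taken on its maximal domain $\operatorname{ran}G=H^2$. It is therefore selfadjoint, and its spectrum consists of the $\lambda_\ell$, each of finite multiplicity. All eigenvectors lie in $\mathcal A$ by (c).

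For $u\in\mathcal A$, part (a) and (3) give
$$\langle\Delta u,u\rangle_\nu=\langle du,du\rangle_{h,\nu}\ge c\sum_k|k|^2|u_k|^2 .$$
Hence every $\lambda_\ell\ge0$, and $\ker\Delta\subset\mathbb C$. Clearly $\mathbb C\subset\ker d\subset\ker\Delta$. The three spaces thus coincide, and $0=\lambda_0<\lambda_1$.

### (e) Conformal change

The positive invertible matrices $\kappa I_n$ and $g$ generate a commutative C\*-algebra, in which
$$\log(\kappa^2g)=2(\log\kappa)I_n+\log g .$$
That algebra contains $g^{-1}$ and $\log g$. So $\kappa$ commutes with their entries, and hence with $\operatorname{Tr}\log g$ and with $\nu$. It follows that
$$\nu(\kappa^2g)=\exp\big(n\log\kappa+\tfrac12\operatorname{Tr}\log g\big)=\kappa^n\nu .$$
Replacing $g$ by $\kappa^2g$ therefore replaces $a^{ij}=\nu^{1/2}g^{ij}\nu^{1/2}$ by $\kappa^{n-2}a^{ij}$. Thus
$$\Delta_{\kappa^2g}u=-\nu^{-1}\kappa^{-n}\sum_{i,j}\partial_i\big(\kappa^{n-2}a^{ij}\partial_ju\big),$$
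and the Leibniz rule gives the stated formula. This completes the proof of the theorem. ∎

## 5. Scope of the method

The argument also applies to coefficients that are not smooth. Let $\rho\ge0$, and let $\nu\in A$ and $a\in M_n(A)$ be positive and invertible. Suppose that $\sum_m|b_m|(1+|m|)^\rho<\infty$ for $b=\nu$ and for each $b=a^{ij}$. The proof of Lemma 1 applies to these elements whenever $|s|\le\rho$. The two steps in the proof of (b) then show, without change, that $L:H^{s+1}\to H^{s-1}$ is an isomorphism for all $|s|\le\rho$.

The proof uses the positivity and divergence form of $\Delta$. It does not replace the calculus of [HLP] for general elliptic operators or for computing symbols of resolvents.
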